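\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathrel{R}}
\newcommand{\X}{\mathrel{X}}
\newcommand{\A}{\mathrel{A}}
\newcommand{\tv}[1]{\mathrel{{#1}^{\mathsf v}}}
\newcommand{\tc}[1]{\mathrel{{#1}^{\mathsf c}}}
\newcommand{\ttm}[1]{\mathrel{{#1}^{\mathsf t}}}
\newcommand{\Pas}{\mathsf{Pas}}
\newcommand{\Act}{\mathsf{Act}}
\newcommand{\str}{\mathsf{str}}
\newcommand{\all}{\mathsf{all}}
\newcommand{\rl}[1]{\mathsf{#1}}
\newcommand{\gd}[1]{\mathsf{#1}^{\circ}}
\newcommand{\prog}{\rightarrowtail}
\newcommand{\rst}[1]{\langle #1\rangle}
\newcommand{\shift}{\mathcal S}
\newcommand{\cc}{\mathcal K}
\newcommand{\abort}{\mathcal A}
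\newcommand{\FF}{\mathfrak F}
\newcommand{\SSS}{\mathfrak S}

\title{A Guarded Closure for\\ Extensional Normal-Form Bisimilarities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Biernacki, Lenglet, and Polesiuk showed that call-by-value normal-form
bisimilarity with the $\eta$-law is a congruence and supports bisimulation up to
context. They did so for the plain $\lambda$-calculus, for its extension with
shift and reset, and for its extension with call/cc and abort. Their proof rests
on a theory of compatible functions, and leaves most of its case analyses to Coq.
We give a short, self-contained proof by rule induction. The idea is to forbid
plugging a \emph{value} into an evaluation context when building the closure of a
relation. The restricted closure easily satisfies the bisimulation clause for
values. This makes the forbidden instances admissible, and a second induction
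gives the other clauses. For the plain calculus the argument takes about a page.
The same three lemmas yield the original theorems in full, including diacritical
compatibility, for all three calculi.
\end{abstract}

\section{Introduction}

Two terms of a $\lambda$-calculus are contextually equivalent when no program can
tell them apart. Normal-form bisimilarity~\cite{San92,Las05} offers a way to prove
this without looking at all programs: one evaluates the two open terms and compares
the components of the results. The method is sound once bisimilarity is known to be
a congruence. It is most convenient when it can be used \emph{up to context}, that
is, when a context common to both sides may be dropped during a proof.

Under call by value, the $\eta$-law makes both properties delicate. An
\emph{extensional} bisimulation compares values $v$ and $w$ through the
applications $v\,z$ and $w\,z$, with $z$ fresh. These are just $v$ and $w$ in a
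common context, so unrestricted reasoning up to context would relate all values.
The same circularity blocks the usual induction on the context closure of a
relation.

Biernacki, Lenglet, and Polesiuk~\cite{BLP} solved the problem for three calculi.
They call the clause for values \emph{passive} and the other clauses
\emph{active}, and they allow only certain \emph{strong} up-to techniques in the
passive clause. Their main theorem says that the resulting set of techniques is
\emph{diacritically compatible}. A general theory~\cite{ABLP} then turns
compatibility into soundness of the techniques and congruence of bisimilarity.

This paper gives a simpler proof of these results. We \emph{guard} the rule that
plugs related terms $t$ and $s$ into related evaluation contexts, by requiring that
$t$ not be a value. The proof then has three steps.
\begin{enumerate}
\item The guarded closure satisfies the passive clause, because the guarded rule
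never produces a value on the left.
\item Therefore the guard can be removed: plugging a value into $E$ amounts to
substituting it for $z$ in $E[z]$.
\item The guarded closure satisfies the active clauses, because plugging a
non-value keeps its redex, or its stuck call, in evaluation position.
\end{enumerate}
Step 3 also shortens the treatment of substitution. When $v$ replaces the head
variable of a stuck term, the result is an instance of the test $v\,z$, plugged
into a context. We thus never ask whether $v$ is an abstraction, a variable, or a
control operator.

Soundness and congruence follow directly, with no theory of compatible functions
and no record of how the techniques are composed. The compatibility theorem
of~\cite{BLP} is a short consequence of the same lemmas, and we prove it too. We
use no result of~\cite{BLP} or~\cite{ABLP}.

Section~\ref{s:related} reviews the earlier proofs. Section~\ref{s:lambda} contains
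the argument for the plain calculus. Sections~\ref{s:shift} and~\ref{s:callcc}
carry it over to delimited and abortive control, and Section~\ref{s:concl}
concludes.

\section{Related Work}\label{s:related}

Normal-form bisimilarity goes back to Sangiorgi~\cite{San92}. Lassen~\cite{Las99}
introduced the proof method we follow: close a relation under substitutions and
contexts, and show by induction that the closure is a bisimulation. Dal Lago and
Gavazzo~\cite{DG} adapt the method to algebraic effects. Accattoli, Lancelot, and
Faggian~\cite{ALF} adapt it to a call-by-value bisimilarity that does not validate
$\eta$.

For call by value with $\eta$, Lassen~\cite{Las05} obtains congruence from a
translation into continuation-passing style. He also remarks that a direct proof is
possible after non-trivial changes to the closure. The authors of~\cite{BLP} report
that they know of no published version of that proof and could not reconstruct it.
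Our guarded closure confirms Lassen's remark, though we do not know whether it is
the change he meant.

Other routes are indirect. St{\o}vring and Lassen~\cite{SL} first treat a
non-extensional bisimilarity, and then apply a translation based on infinite
$\eta$-expansion. Durier, Hirschkoff, and Sangiorgi~\cite{DHS} characterize the
extensional bisimilarity by a fully abstract encoding into the $\pi$-calculus. In
operational game semantics a related difficulty is to exclude endless exchanges
that perform no computation; Borthelle et al.~\cite{BHJZ} treat it abstractly.

The closest work is~\cite{BLP} itself, which is the simplest proof we know that
covers up to context. It builds on the frameworks of Madiot, Pous, and
Sangiorgi~\cite{MPS} and of Aristiz\'abal et al.~\cite{ABLP}, and the underlying
theory was developed further in~\cite{DC}. Our debt to it can be stated precisely.
\begin{itemize}
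\item[-] The calculi, the bisimilarities, the up-to techniques, the distinction
between passive and active clauses, and the theorems all come from~\cite{BLP}.
\item[-] So does the step from $E[z]$ to $E[v]$ by substitution, which appears in
the critical subcase of their proof for evaluation contexts. Their proof for
substitution also uses the test $v\,z$, within a case analysis on $v$.
\item[-] We add the guard, the resulting proof by two independent inductions, and
the uniform treatment of substitution in head position.
\end{itemize}

\section{Call-by-value $\lambda$-calculus}\label{s:lambda}

\subsection{Syntax, semantics, and normal-form bisimulations}

Terms, values, and evaluation contexts are given by
\[
t,s ::= v \mid t\,s \qquad\quad u,v,w ::= x \mid \lambda x.t \qquad\quad
E ::= \Box \mid E\,t \mid v\,E ,
\]
up to renaming of bound variables. The only reduction rule is
$E[(\lambda x.t)\,v]\to E[t\{v/x\}]$. Reduction is preserved by evaluation contexts
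and by substitution of values. Each term is of exactly one \emph{kind}: it has a
unique reduct, or it is a value, or it is \emph{open stuck}, that is, equal to
$E[x\,v]$ for unique $E$, $x$, $v$. We write $\Omega$ for
$(\lambda x.x\,x)(\lambda x.x\,x)$.

A relation $X$ on terms extends to values and contexts through \emph{tests}:
\[
v \tv X w \iff v\,z \X w\,z, \qquad\quad E \tc X E' \iff E[z] \X E'[z]
\qquad (z \text{ fresh}).
\]
Here fresh means not free in the objects compared. So that the choice of $z$ does
not matter, relations are taken to be invariant under permutations of variables.
This is no restriction on the proof method: a relation that satisfies the
hypothesis of Theorem~\ref{t:lambda}(1) still does after closing it under
permutations.

\begin{defi}\label{d:progress}
The set $\Pas(X)$ consists of the pairs $(t,s)\in X$ that satisfy the passive clause
\begin{itemize}
\item[(p)] if $t=v$, then $s\to^* w$ for some $w$ with $v\tv X w$.
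\end{itemize}
The set $\Act(X)$ consists of the pairs $(t,s)\in X$ that satisfy the active clauses
\begin{itemize}
\item[(a1)] if $t\to t'$, then $s\to^* s'$ for some $s'$ with $t'\X s'$;
\item[(a2)] if $t=E[x\,v]$, then $s\to^* E'[x\,w]$ for some $E'$, $w$ with
$E\tc X E'$ and $v\tv X w$.
\end{itemize}
We write $R\prog X,Y$ (\emph{diacritical progress}) when $R\subseteq X\subseteq Y$,
\[
R\subseteq \Pas(X)\cap\Act(Y), \qquad\text{and}\qquad
R^{-1}\subseteq \Pas(X^{-1})\cap\Act(Y^{-1}).
\]
A \emph{bisimulation} is a relation $R$ with $R\prog R,R$. \emph{Bisimilarity}
$\approx$ is the union of all bisimulations.
\end{defi}

Both $\Pas$ and $\Act$ are monotone, so $\approx$ is itself a bisimulation.

\subsection{Up-to techniques, general definitions}

Each technique is a rule $f$, and $f(R)$ is the set of pairs that $f$ concludes
from premises in~$R$. The \emph{strong} rules are
\[
\rl{refl}\ \frac{}{(t,\ t)} \qquad
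\rl{lam}\ \frac{t\R s}{(\lambda x.t,\ \lambda x.s)} \qquad
\rl{subst}\ \frac{t\R s\quad v\tv R w}{(t\{v/x\},\ s\{w/x\})} \qquad
\rl{red}\ \frac{t\to^* t'\quad s\to^* s'\quad t'\R s'}{(t,\ s)}
\]
and the identity $\rl{id}$, which concludes its premise and never needs checking.
They form the set $\SSS$. The set $\FF$ contains in addition the rule $\rl{ectx}$,
shown here next to our \emph{guarded} version:
\[
\rl{ectx}\ \frac{t\R s\quad E\tc R E'}{(E[t],\ E'[s])} \qquad\qquad
\gd{ectx}\ \frac{t\R s\quad E\tc R E'\quad t\text{ is not a value}}{(E[t],\ E'[s])}
\]
A relation is \emph{strongly closed} if it is closed under the rules of $\SSS$, and
\emph{closed} if it is closed under those of $\FF$. We write $\str(R)$ and
$\all(R)$ for the least such relations containing $R$; in~\cite{BLP} they are
$\widehat\SSS^\omega(R)$ and $\widehat\FF^\omega(R)$. Let
$\widehat\FF(R)=R\cup\bigcup_{f\in\FF}f(R)$. All rules are monotone, and every
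$f\in\FF$ satisfies $f(R^{-1})=f(R)^{-1}$.

\begin{defi}[\cite{BLP}]\label{d:compat}
The set $\FF$ is \emph{diacritically compatible}, as witnessed by its subset
$\SSS$, if
\begin{itemize}
\item[(C1)] for $f\in\SSS$, $R\prog X,Y$ implies $f(R)\prog \str(X),\all(Y)$;
\item[(C2)] for $f\in\FF$, $R\prog R,Y$ implies
$f(R)\prog \str(\widehat\FF(\str(R))),\all(Y)$.
\end{itemize}
The largest witness is written $\mathsf{strong}(\FF)$.
\end{defi}

The original definition also asks that each $f(R)$ be determined by the finite
subsets of $R$. This holds because every rule has finitely many premises.
Definition~\ref{d:compat} is needed only to state Theorem~\ref{t:lambda}(2); the
soundness proof does not use it.

\subsection{Up to context for normal-form bisimilarity}

When discussing a substitution, we put a bar for $\{v/x\}$ on objects from the
left-hand side of a pair, and for $\{w/x\}$ on those from the right-hand side. If
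$X$ is strongly closed and $v\tv X w$, then applying $\rl{subst}$ to the tests gives
\begin{equation}\label{e:tests}
u\tv X u' \implies \bar u\tv X \bar u', \qquad\qquad
E\tc X E' \implies \bar E\tc X \bar E'.
\end{equation}

\begin{lem}[Passive clause]\label{l:passive}
If $X$ is strongly closed, then so is $\Pas(X)$. Moreover, every pair of $X$ that is
a conclusion of the guarded rule belongs to $\Pas(X)$.
\end{lem}

\begin{proof}
The guarded rule never has a value on the left of its conclusion, which gives the
second claim. A strong rule with premises in $\Pas(X)\subseteq X$ has its conclusion
in $X$, so we only check~(p), assuming that the left term of the conclusion is a
value.

For $\rl{refl}$, the test holds by $\rl{refl}$. For $\rl{lam}$, we have
$(\lambda x.t)\,x\to t$ and $(\lambda x.s)\,x\to s$, so the test holds by
$\rl{red}$. For $\rl{red}$, we have $t=t'$, and we prefix $s\to^*s'$ to the
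reduction given by the premise. For $\rl{subst}$, the term $t$ must itself be a
value $u$. Then $s\to^*u'$ with $u\tv X u'$, hence $\bar s\to^*\bar u'$, and
$\bar u\tv X\bar u'$ by~\eqref{e:tests}.
\end{proof}

\begin{lem}[Removing the guard]\label{l:guard}
If $R\subseteq\Pas(R)$, then $\rl{ectx}(R)\subseteq\str(R\cup\gd{ectx}(R))$.
\end{lem}

\begin{proof}
Let $t\R s$ and $E[z]\R E'[z]$ with $z$ fresh. If $t$ is not a value, the guarded
rule applies. If $t=v$, then $s\to^*w$ with $v\tv R w$. So $\rl{subst}$ gives the
pair $(E[v],E'[w])$, and $\rl{red}$ gives $(E[v],E'[s])$.
\end{proof}

\begin{lem}[Active clauses]\label{l:active}
If $X$ is closed, then $\Act(X)$ is closed under the strong rules and the guarded
rule.
\end{lem}

\begin{proof}
Write $A$ for $\Act(X)$. Since $A\subseteq X$ and $X$ is closed, all the pairs
produced below are in $X$, and only the active clauses have to be checked.

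They hold for $\rl{refl}$ because $X$ is reflexive, and they are vacuous for
$\rl{lam}$. For $\rl{red}$, if $t=t'$, we prefix $s\to^*s'$ to the reduction given
by the premise. Otherwise the unique reduct $t_1$ of $t$ satisfies $t_1\to^*t'$, so
$t_1\X s$ by $\rl{red}$, and (a1) holds.

Next we prove two properties whose second premise is required only in $X$:
\begin{itemize}
\item[(Plug)] if $t\A s$, $E\tc X E'$, and $t$ is not a value, then $E[t]\A E'[s]$;
\item[(Inst)] if $t\A s$, $v\tv X w$, and $t$ is not of the form $E[x\,u]$, then
$t\{v/x\}\A s\{w/x\}$.
\end{itemize}
In both, the left term keeps its kind. For (Plug), if $t\to t'$, then $s\to^*s'$
with $t'\X s'$. Hence $E[t]\to E[t']$ and $E'[s]\to^*E'[s']$, and these reducts are
related by $\rl{ectx}$. If $t=E_1[y\,u]$, then $s\to^*E_1'[y\,u']$ with
$E_1\tc X E_1'$ and $u\tv X u'$. Applying $\rl{ectx}$ to the test of $E_1$ and
$E_1'$ gives $E[E_1]\tc X E'[E_1']$, as (a2) requires. For (Inst), we substitute in
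the reduction of $s$ given by $t\A s$. Then (a1) follows by $\rl{subst}$, and (a2)
by~\eqref{e:tests}, the head variable being different from $x$.

The guarded rule is a case of (Plug). The rule $\rl{subst}$, with premises $t\A s$
and $v\tv A w$, is a case of (Inst) unless $t=E[x\,u]$. In that case
$s\to^*E'[x\,u']$, and~\eqref{e:tests} gives $\bar E\tc X\bar E'$ and
$\bar u\tv X\bar u'$. Start from the test $v\,z\A w\,z$. As $z$ is fresh, $v\,z$ is
not a stuck term with head $z$, and an application is never a value. Therefore
\[
v\,z\A w\,z \quad\overset{\text{(Inst)}}{\Longrightarrow}\quad
v\,\bar u\A w\,\bar u' \quad\overset{\text{(Plug)}}{\Longrightarrow}\quad
\bar E[v\,\bar u]\A \bar E'[w\,\bar u'].
\]
The last pair consists of $\bar t$ and a reduct of $\bar s$. Since $A$ is closed
under $\rl{red}$, we get $\bar t\A\bar s$.
\end{proof}

\begin{thm}\label{t:lambda}\leavevmode
\begin{enumerate}
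\item If $R\prog\str(R),\all(R)$, then $\all(R)$ is a bisimulation, and so
$R\subseteq{\approx}$.
\item The set $\FF$ is diacritically compatible, and
$\mathsf{strong}(\FF)=\SSS=\FF\setminus\{\rl{ectx}\}$.
\end{enumerate}
\end{thm}

\begin{proof}
The rules of $\FF$ commute with inversion, so it suffices to prove the left-to-right
half of each progress claim. The other half is the same statement for the inverse
relations.

(1) Let $G$ be the least relation that contains $R$ and is closed under the strong
and guarded rules. The relation $\Pas(G)$ contains $R$, and it is closed under these
rules by Lemma~\ref{l:passive}. Hence $G\subseteq\Pas(G)$. By Lemma~\ref{l:guard},
$G$ is then closed, so $G=\all(R)$. Now $\Act(G)$ contains $R$, and it is closed
under the strong and guarded rules by Lemma~\ref{l:active}. Hence
$G\subseteq\Act(G)$.

(2) Suppose $R\prog X,Y$, and let $B$ be strongly closed with
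$X\subseteq B\subseteq\all(Y)$. The relation $W=\Pas(B)\cap\Act(\all(Y))$ contains
$R$, and it is strongly closed by Lemmas~\ref{l:passive} and~\ref{l:active}. Thus
$f(R)\subseteq W$ for all $f\in\SSS$, which is (C1) when $B=\str(X)$. For (C2), take
$X=R$ and $B=\str(\widehat\FF(\str(R)))$. Then $B$ contains $\gd{ectx}(R)$, so $W$
does too, by the same two lemmas. By Lemma~\ref{l:guard}, $W$ contains
$\rl{ectx}(R)$.

It remains to see that no witness contains $\rl{ectx}$. Let $R_0$ be the identity
together with the pairs $(x,\lambda y.\Omega)$, and let $U$ be the universal
relation. Then $R_0\prog U,U$. But $\rl{ectx}(R_0)$ relates the open stuck term
$x\,x$ to the divergent term $(\lambda y.\Omega)\,x$, so it progresses to nothing,
and (C1) fails.
\end{proof}

By monotonicity, part (1) covers every combination of the techniques, provided that
only strong ones are used in the passive clause.

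\begin{cor}\label{c:lambda}
Bisimilarity is closed. It is a congruence, and it is sound for contextual
equivalence. Bisimulation up to context is sound as well: if
$R\prog R,\{(C[t],C[s])\mid t\R s,\ C\text{ any context}\}$, then
$R\subseteq{\approx}$.
\end{cor}

\begin{proof}
A closed relation $X$ is preserved by all contexts. Indeed, let $t\X s$ and let $r$
be a term. Abstraction is $\rl{lam}$, and $t\,r\X s\,r$ follows from $\rl{ectx}$ and
$\rl{refl}$. Likewise $z\,t\X z\,s$, which says $\Box\,t\tc X\Box\,s$, so
$r\,t\X r\,s$ by $\rl{ectx}$. The claim about up to context thus follows from
Theorem~\ref{t:lambda}(1). For $R={\approx}$, the same theorem gives
$\all({\approx})\subseteq{\approx}$.

Bisimilarity is reflexive and symmetric. By iterating (a1), $t\approx s$ and
$t\to^*t'$ imply $s\to^*s'$ with $t'\approx s'$. In particular, if $t$ reaches a
normal form, then $s$ reaches one of the same kind, with the same head variable if
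there is one, and with bisimilar tests. Applying these two facts twice shows that
${\approx}\circ{\approx}$ is a bisimulation, so $\approx$ is transitive. Finally,
$t\approx s$ implies $C[t]\approx C[s]$, so one of these terms terminates exactly
when the other does.
\end{proof}

\begin{rem}
The case that the authors of~\cite{BLP} could not complete by induction is
$\rl{ectx}$ with $t=x$ and $E=\Box\,w$, where plugging turns a value into a stuck
term. That case does not occur in the definition of $G$. Lemma~\ref{l:guard}
replaces it by $\rl{subst}$ and $\rl{red}$, which is possible because the passive
clause is established for all of $G$ before any active clause is considered.
\end{rem}

Apart from the counterexample $R_0$, the proof of Theorem~\ref{t:lambda} uses nothing
about the calculus except Lemmas~\ref{l:passive}--\ref{l:active}. For the two other
calculi we therefore prove these lemmas again, with $\rl{ectx}$ and $\gd{ectx}$
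standing for the union of the non-strong rules and of their guarded versions.

\section{Delimited-control operators}\label{s:shift}

\subsection{Syntax, semantics, and normal-form bisimulations}

We add the terms $\rst t$ (reset) and the value $\shift$ (shift). The contexts $E$
are now called \emph{pure}, and general evaluation contexts are
$F::=\Box\mid F\,t\mid v\,F\mid\rst F$. Each $F$ is either pure or uniquely of the
form $F_0[\rst E]$. The reduction rules are
\[
F[(\lambda x.t)\,v]\to F[t\{v/x\}], \qquad
F[\rst{E[\shift\,v]}]\to F[\rst{v\,\lambda y.\rst{E[y]}}], \qquad
F[\rst v]\to F[v],
\]
with $y$ fresh. Reduction remains deterministic and preserved by evaluation contexts
and substitution. Open stuck terms have the form $F[x\,v]$, and there is a fourth
kind of term, the \emph{control-stuck} terms $E[\shift\,v]$. A term is \emph{pure} if
it is a value or of the form $\rst t$. Reducts of pure terms are pure.

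Values and pure contexts are tested as before. A pure context is never related to an
impure one, and two impure ones undergo an \emph{inner} and an \emph{outer} test:
\[
F_0[\rst E]\tc X F_0'[\rst{E'}] \iff
\rst{E[z]}\X\rst{E'[z]} \ \text{ and }\ F_0[z]\X F_0'[z] \qquad (z\text{ fresh}).
\]
In Definition~\ref{d:progress}, clause (a2) now ranges over the contexts $F$, and
there is one more active clause:
\begin{itemize}
\item[(a3)] if $t=E[\shift\,v]$, then $s\to^*E'[\shift\,w]$ for some $E'$, $w$ with
$E\tc X E'$ and $\rst{v\,z}\X\rst{w\,z}$, for $z$ fresh.
\end{itemize}

\subsection{Up-to techniques}

The strong rules are unchanged. In place of $\rl{ectx}$, the set $\FF$ contains
\begin{gather*}
\rl{pctx}\ \frac{t\R s\quad E\tc R E'}{(E[t],\ E'[s])} \qquad\qquad
\rl{pctxrst}\ \frac{t\R s\quad \rst E\tc R\rst{E'}}{(\rst{E[t]},\ \rst{E'[s]})}\\[2mm]
\rl{ectxpure}\ \frac{t\R s\quad t,s\text{ pure}\quad F[z]\R F'[z]\quad z\text{ fresh}}
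{(F[t],\ F'[s])}
\end{gather*}
We guard each of them by asking that $t$ not be a value.

The implications~\eqref{e:tests} and Lemma~\ref{l:passive} keep their proofs. So does
Lemma~\ref{l:guard}, since each of the three rules concludes a pair $(F[t],F'[s])$
from premises that include $t\R s$ and $F[z]\R F'[z]$. For Lemma~\ref{l:active} we
need to compose contexts.

\begin{lem}\label{l:compose}
Let $X$ be closed and $F\tc X F'$.
\begin{enumerate}
\item If $t\X s$, then $F[t]\X F'[s]$.
\item If $F_1\tc X F_1'$, then $F[F_1]\tc X F'[F_1']$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $F$ is pure, use $\rl{pctx}$. Otherwise the inner test and $\rl{refl}$ give
$\rst E\tc X\rst{E'}$. Use $\rl{pctxrst}$, and then $\rl{ectxpure}$ with the outer
test.

(2) If $F_1$ is impure, keep its inner test and apply (1) to its outer test. If $F_1$
and $F$ are pure, apply (1) to the test of $F_1$. If $F_1$ is pure and
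$F=F_0[\rst E]$, keep the outer test of $F$, and apply $\rl{pctxrst}$ to the test of
$F_1$ to get the inner one.
\end{proof}

\begin{lem}
Lemma~\ref{l:active} holds for the calculus with shift and reset.
\end{lem}

\begin{proof}
Write $A$ for $\Act(X)$. The cases $\rl{refl}$, $\rl{lam}$, and $\rl{red}$ are as
before. So is (Inst), now stated for $t$ not of the form $F[x\,u]$: a control-stuck
term stays control-stuck, and $\rl{subst}$ applies to the tests of (a3).

We prove (Plug) for arbitrary contexts $F\tc X F'$. If $t$ reduces or is open stuck,
the earlier proof applies, with Lemma~\ref{l:compose} in place of $\rl{ectx}$. If
$t=E_1[\shift\,v]$, then $s\to^*E_1'[\shift\,w]$ with $\rst{v\,z}\X\rst{w\,z}$, and
$F[E_1]\tc X F'[E_1']$ by Lemma~\ref{l:compose}. When $F$ is pure, this is (a3).
Otherwise write $F[E_1]=F_0[\rst E]$ and $F'[E_1']=F_0'[\rst{E'}]$, and let
$u=\lambda y.\rst{E[y]}$ and $u'=\lambda y.\rst{E'[y]}$. Then
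\[
F[t]\to F_0[\rst{v\,u}] \qquad\text{and}\qquad F'[s]\to^*F_0'[\rst{w\,u'}].
\]
The inner test and $\rl{red}$ give $u\tv X u'$, so $\rst{v\,u}\X\rst{w\,u'}$ by
$\rl{subst}$. The outer test and $\rl{ectxpure}$ then give (a1).

The rule $\rl{subst}$ follows from (Inst) and (Plug) exactly as before. The guarded
versions of $\rl{pctx}$ and $\rl{pctxrst}$ are cases of (Plug).

For the guarded $\rl{ectxpure}$, we have $t=\rst{t_0}$, which either reduces or is
open stuck. If it reduces, the two terms related by (a1) are pure, and
$\rl{ectxpure}$ applies to them. If $t=F_1[x\,v]$, then $s\to^*F_1'[x\,w]$ with
$F_1\tc X F_1'$ and $v\tv X w$. Both stuck terms are pure, so $F_1$ and $F_1'$ begin
with a reset. Writing $F_1=F_0[\rst E]$ and $F_1'=F_0'[\rst{E'}]$, it follows that
$F_0[z]$ and $F_0'[z]$ are pure. We keep the inner test and apply $\rl{ectxpure}$ to
the outer one, which gives $F[F_1]\tc X F'[F_1']$, and hence (a2).
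\end{proof}

\begin{thm}\label{t:shift}
Theorem~\ref{t:lambda} and Corollary~\ref{c:lambda} hold for the calculus with shift
and reset, with
$\mathsf{strong}(\FF)=\FF\setminus\{\rl{pctx},\rl{pctxrst},\rl{ectxpure}\}$.
\end{thm}

\begin{proof}
The three lemmas are established. From $R_0$, the rules $\rl{pctx}$ and
$\rl{ectxpure}$ produce the pair $(x\,x,(\lambda y.\Omega)\,x)$, and $\rl{pctxrst}$
produces the same pair under a reset. So none of them satisfies (C1). In the
corollary, use Lemma~\ref{l:compose}(1) in place of $\rl{ectx}$; with
$F=F'=\rst\Box$ it also covers reset.
\end{proof}

\section{Abortive Control}\label{s:callcc}

\subsection{Syntax and semantics}

We extend the calculus of Section~\ref{s:lambda} with the value $\cc$ (call/cc) and
the terms $\abort\,p$ (abort). Programs and program contexts are
\[
p,q::=t\mid k[t] \qquad\qquad F::=E\mid k[E],
\]
where $k$ ranges over \emph{context variables}. These are never bound, and they do
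not occur in the source language. Programs reduce by
\[
F[(\lambda x.t)\,v]\to F[t\{v/x\}], \qquad
F[\cc\,v]\to F[v\,\lambda y.\abort\,F[y]], \qquad
F[\abort\,p]\to p,
\]
with $y$ fresh. The capture-avoiding substitution $p\{F/k\}$ replaces each
subprogram $k[t]$ by $F[t\{F/k\}]$. Both forms of substitution map program contexts
to program contexts and commute with plugging, so both preserve reduction.

There are four kinds of programs: those with a unique reduct, values, open stuck
programs $F[x\,v]$, and \emph{context-stuck} programs $k[v]$. If $p$ is not
context-stuck, then $p\{F/k\}$ has the same kind as $p$.

\subsection{Normal-form bisimulation}

Relations are now on programs, and invariant under permutations of both sorts of
variables. With $k$ and $z$ fresh, the tests are
\[
t\ttm X s\iff k[t]\X k[s], \qquad v\tv X w\iff v\,z\ttm X w\,z, \qquad
F\tc X F'\iff F[z]\X F'[z].
\]
Clauses (a1) and (a2) are read with programs and program contexts. The clause for
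values is replaced by a passive and an active one:
\begin{itemize}
\item[(p)] if $p=k[v]$, then $q\to^*k[w]$ for some $w$ with $v\tv X w$;
\item[(a0)] if $p$ is a value, then $q$ reduces to some value.
\end{itemize}

\subsection{Up-to techniques}

The strong rules are $\rl{refl}$, $\rl{subst}$, and $\rl{red}$ on programs, together
with
\[
\rl{result}\ \frac{}{(v,\ w)} \qquad\quad
\rl{abort}\ \frac{p\R q}{(k[\abort\,p],\ k[\abort\,q])} \qquad\quad
\rl{lam}\ \frac{t\ttm R s}{(k[\lambda x.t],\ k[\lambda x.s])}
\]
The only other rule of $\FF$ is
\[
\rl{substc}\ \frac{p\R q\quad F\tc R F'}{(p\{F/k\},\ q\{F'/k\})}
\]
and its guarded version $\gd{substc}$ asks that $p$ not be context-stuck. The
implications~\eqref{e:tests} hold as before.

\begin{lem}
Lemmas~\ref{l:passive}--\ref{l:active} hold for the calculus with call/cc and abort.
\end{lem}

\begin{proof}
\emph{Passive clause.} The left program concluded by $\rl{result}$, $\rl{abort}$, or
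$\gd{substc}$ is never context-stuck. The rules $\rl{refl}$, $\rl{red}$, and
$\rl{subst}$ are treated as before, since $p\{v/x\}$ is context-stuck only if $p$ is.
For $\rl{lam}$, the programs $k'[(\lambda x.t)\,x]$ and $k'[(\lambda x.s)\,x]$, with
$k'$ fresh, reduce to those of the premise, so the test holds by $\rl{red}$.

\emph{Removing the guard.} Let $R\subseteq\Pas(R)$ and $Z=\str(R\cup\gd{substc}(R))$.
Take $p\R q$ and $F\tc R F'$. We may assume that $p=k'[v]$, as otherwise the guarded
rule applies. Then $q\to^*k'[w]$ with $v\tv R w$. Put $v_1=v\{F/k\}$ and
$w_1=w\{F'/k\}$. The test of $v$ is not context-stuck, so $\gd{substc}$ gives
$v_1\tv Z w_1$. Let $(F_1,F_1')$ be $(F,F')$ if $k'=k$, and $(k'[\Box],k'[\Box])$
otherwise. In both cases $F_1\tc Z F_1'$, and
\[
p\{F/k\}=F_1[v_1], \qquad\quad q\{F'/k\}\to^*F_1'[w_1].
\]
We conclude by $\rl{subst}$ on the test of $F_1$ and $F_1'$, followed by $\rl{red}$.

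\emph{Active clauses.} Let $X$ be closed and $A=\Act(X)$. The rules $\rl{refl}$,
$\rl{lam}$, and $\rl{red}$ are treated as before. The conclusion of $\rl{result}$
satisfies (a0). That of $\rl{abort}$ satisfies (a1), since its two sides reduce to
$p$ and $q$. Property (Inst), for $p$ not of the form $F[x\,u]$, keeps its proof, as
values remain values. Property (Plug) becomes:
\begin{center}
if $p\A q$, $F\tc X F'$, and $p$ is not context-stuck, then $p\{F/k\}\A q\{F'/k\}$.
\end{center}
Indeed, $p$ keeps its kind, and its head variable if it is open stuck. We substitute
in the reduction of $q$ given by $p\A q$. This gives (a0) at once, and it gives (a1)
and (a2) by applying $\rl{substc}$ to the reducts or to the tests. The guarded rule is
a case of (Plug).

There remains $\rl{subst}$ with $p=F[x\,u]$ and $v\tv A w$. Here
$q\to^*F'[x\,u']$, with $\bar F\tc X\bar F'$ and $\bar u\tv X\bar u'$. For fresh $k$
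and $z$,
\[
k[v\,z]\A k[w\,z] \quad\overset{\text{(Inst)}}{\Longrightarrow}\quad
k[v\,\bar u]\A k[w\,\bar u'] \quad\overset{\text{(Plug)}}{\Longrightarrow}\quad
\bar F[v\,\bar u]\A\bar F'[w\,\bar u'],
\]
and we conclude by $\rl{red}$.
\end{proof}

\begin{thm}\label{t:callcc}
Theorem~\ref{t:lambda} holds for the calculus with call/cc and abort, with
$\mathsf{strong}(\FF)=\FF\setminus\{\rl{substc}\}$. Bisimulation up to context is
sound, $\approx$ is closed, and $\approx^{\mathsf t}$ is a congruence on terms. Source
terms related by $\approx^{\mathsf t}$ are contextually equivalent.
\end{thm}

\begin{proof}
The three lemmas are established. To see that $\rl{substc}$ fails (C1), let $R_0$ be
the identity together with the pairs $(k[x],k[\lambda y.\Omega])$, and substitute
$\Box\,x$ for $k$. This again yields $(x\,x,(\lambda y.\Omega)\,x)$.

Let $X$ be closed and $t\ttm X s$. By $\rl{substc}$ and $\rl{refl}$, we have
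$F[t]\X F[s]$ for every $F$. Taking $F=k[\Box\,r]$ gives $t\,r\ttm X s\,r$. Taking
$F=k[z\,\Box]$ gives $k[\Box\,t]\tc X k[\Box\,s]$, hence $r\,t\ttm X r\,s$ by
$\rl{substc}$. Taking $F=\Box$ or $F=k[\Box]$ covers the two ways of forming a
program from a term. The remaining constructs are covered by $\rl{lam}$ and
$\rl{abort}$. So $C[t]$ and $C[s]$ are related for every context $C$, and the rest of
the proof of Corollary~\ref{c:lambda} applies unchanged.
\end{proof}

\section{Conclusion}\label{s:concl}

The obstacle to an inductive proof for extensional call-by-value bisimilarity is a
single family of rule instances, those that return a value to a context. Once these
are left out of the closure, the passive clause follows by a short induction, and
that clause shows that nothing was lost. This gives the soundness, congruence, and
compatibility theorems of~\cite{BLP} for all three calculi. Unlike theirs, our proofs
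have not been machine-checked.

The argument also gives a little more than was stated. The proof of
Theorem~\ref{t:lambda}(1) needs only $R\subseteq\Pas(G)$ in the passive clause. Hence
the non-strong rules may be used there too, as long as the guard holds on both sides.
It would be interesting to know whether a similar guard simplifies the congruence
proof for control combined with state~\cite{SL}.

\end{document}
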